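\documentclass[11pt,letterpaper]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\o}{\omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Floer homology in higher degree]{Floer homology in higher degree\\
and the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Seidel showed that the quantum cap product detects the trivial mapping class of a
surface. This is the degree one case of a statement about the $U$-torsion in the
monopole, or periodic, Floer homology of mapping tori. We prove that statement in
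every degree where it can hold, and show that the resulting bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected oriented surface of genus $G \geq 2$ and
$\Gamma$ is its mapping class group, with unit $e$. Seidel \cite{seidel} proved that
the generator of $H^2(M;\Z/2)$ acts nontrivially on the fixed point Floer homology
of $g \in \Gamma$ only if $g = e$. That Floer group is the first member of a
sequence. Take an integer $d$, the \emph{degree}, and a closed two-form $\o$ on the
mapping torus $T_g$ such that
\begin{equation} \label{eq:chamber}
\textstyle\int_M \o > 2d+2-2G.
\end{equation}
Let $HM_d(g,\o)$ be the monopole Floer homology of $T_g$ perturbed by $\o$, summed
over the spin$^c$ structures $\s$ with $\langle c_1(\s),[M] \rangle = 2d+2-2G$. It is
a finite-dimensional vector space over the Novikov field of $\Z/2$, carrying an
endomorphism $U$ and an action of $H_1(M)$. Reversing the inequality
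\eqref{eq:chamber} would give nothing new, since conjugation turns $(d,\o)$ into
$(2G-2-d,-\o)$.

If $\o$ is a large multiple of the two-form induced by an area-preserving
representative $\phi$ of $g$, then $HM_d(g,\o)$ is dual to the degree $d$ periodic
Floer homology of $\phi$, by a theorem of Lee and Taubes \cite{lee-taubes}. For $d=1$
the latter is fixed point Floer homology, and $U$ is the quantum cap action of the
generator of $H^2(M;\Z/2)$.

Write $HM_d^{\tor}(g,\o)$ for the subspace of elements killed by a power of $U$. This
is the whole group when $d \leq G-1$. Put
\[
\delta = \min(d,\,2G-2-d).
\]
A version of the adjunction inequality (Lemma \ref{th:adjunction}) says that
$HM_d^{\tor}(g,\o)$ is zero if $\delta<0$, and is killed by $U^{\delta+1}$ otherwise.
Our main result determines when that exponent is needed.

\begin{theorem} \label{th:one}
Let $1 \leq d \leq 2G-3$. Then $U^\delta$ is nonzero on $HM_d^{\tor}(g,\o)$ if and
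only if $g = e$ and the class $[\o] \in H^2(S^1 \times M;\R)$ is pulled back from $M$.
\end{theorem}

For periodic Floer homology, the condition means that $\phi$ is Hamiltonian. The case
$d=1$ contains Seidel's theorem, which is not used in the proof. The range of degrees
can not be enlarged: for $d = 0$ or $2G-2$ one has $\delta = 0$, and
$HM_d^{\tor}(g,\o)$ is nonzero for every $g$ and suitable $\o$ (Lemma
\ref{th:nonvanishing}). For $d \leq G-2$ one may take $\o = 0$. Through the
isomorphism with Heegaard Floer homology \cite{klt}, the theorem then says that for
all $g \neq e$,
\[
U^{G-1-|k|} \cdot HF^+(T_g,\s;\Z/2) = 0
\quad \text{if } \langle c_1(\s),[M] \rangle = 2k, \;\; 0 < |k| < G-1.
\]

In degree one, Cotton-Clay \cite{cotton-clay} has computed the module structure for
all mapping classes. In higher degree there are computations for special classes, such
as Dehn twists and periodic maps \cite{hutchings-sullivan,jabuka-mark,fink}, and there
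are general bounds of adjunction type \cite{ozsvath-szabo,munoz-wang,wu}. Those bounds
can be improved if $H_1(M;\R) \rightarrow H_1(T_g;\R)$ has a kernel
\cite{ozsvath-szabo,munoz-wang,ni}, but they do not distinguish an element of the
Torelli group from the identity.

\begin{theorem} \label{th:two}
There is a pseudo-Anosov $g \in \Gamma$ with the following property. For each
$1 \leq d \leq 2G-3$ and each $\lambda > 2d+2-2G$ there is a closed two-form $\o$ on
$T_g$ with $\int_M \o = \lambda$, and with $\o = 0$ if $\lambda = 0$, such that
$U^{\delta-1}$ is nonzero on $HM_d^{\tor}(g,\o)$. If $\delta \geq 2$, the action of
$H_1(M)$ on this group is nonzero as well.
\end{theorem}

So the exponent in Theorem \ref{th:one} is optimal, even among pseudo-Anosov classes.
The last sentence shows that the second theorem of \cite{seidel}, which obtains an
invariant essential loop from a nonzero action of $H^1(M;\Z/2)$, fails whenever
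$\delta \geq 2$. We do not know whether it can be restored by assuming instead that
$aU^{\delta-1}$ acts nontrivially for some $a \in H_1(M)$.

Seidel's proof lifts holomorphic cylinders to a covering of $M$. In higher degree the
curves can have any genus, and we proceed differently. Suppose that $M$ is embedded as
a nonseparating surface in a closed connected oriented three-manifold $Y$. The groups
$HM_d(Y,\eta)$ are defined as before. Let $Y^f$ be the result of cutting $Y$ along $M$
and regluing by $f \in \Gamma$.

\begin{lemma} \label{th:regluing}
Assume that $\delta \geq 0$ and that $U^\delta$ is nonzero on $HM_d^{\tor}(g,\o)$. Let
$f$ be $g$ or $g^{-1}$. For every $Y$ as above and every closed two-form $\eta$ on it
with $\int_M \eta = \int_M \o$, there are a closed two-form $\eta'$ on $Y^f$ with the
same integral over $M$, and $U$-equivariant maps
\[
HM_d^{\tor}(Y,\eta) \longrightarrow HM_d^{\tor}(Y^f,\eta') \longrightarrow
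HM_d^{\tor}(Y,\eta)
\]
whose composition is an isomorphism.
\end{lemma}

It follows that regluing by an element of the normal closure of $g$ never destroys
Floer homology. On the other hand, every noncentral normal subgroup of $\Gamma$
contains an element which does, by lowering the Thurston norm of a suitable $Y$.

{\em Acknowledgments.}
The use of normal subgroups, Heegaard distance and Thurston norm to detect regluings
is due to Clarkson \cite{clarkson}, and was adapted to instanton homology by Daemi and
Scaduto \cite{daemi-scaduto}. Lemma \ref{th:regluing} rests on multiplying the Floer
groups of a map and of its inverse, a familiar device in symplectic topology; the
cobordisms are those of the excision theorem \cite{km-excision}. The proof of Lemma
\ref{th:product} follows the method of Mu\~noz and Wang \cite{munoz-wang}, and that of
Lemma \ref{th:nonvanishing} is a variant of the nonvanishing argument of Kronheimer and
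Mrowka \cite[Section 41]{km-book}.

\section{Topological preliminaries\label{sec:topo}}

(a) We use some standard facts about the action of $\Gamma$ on the sphere $\PML$ of
projective measured laminations \cite{flp,ivanov}. A pseudo-Anosov class $f$ has an
attracting and a repelling fixed point, and $f^n$ converges to the former uniformly on
compact sets which avoid the latter. Each of these points has intersection number zero
only with itself. The attracting points of pseudo-Anosov classes are dense, and two
such classes have equal or disjoint pairs of fixed points.

The centre of $\Gamma$ is trivial unless $G = 2$, when it is generated by the
hyperelliptic involution. Let $N \subset \Gamma$ be a normal subgroup which is not
central. By \cite{long} it contains a pseudo-Anosov class $f_0$. Given a nonempty open
set $O \subset \PML$, choose a pseudo-Anosov $f_1 \in \Gamma$ whose attracting point
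lies in $O$ and is not fixed by $f_0$. Its repelling point is then not fixed by $f_0$
either, so for large $n$ the map $f_1^n$ moves both fixed points of $f_0$ into $O$.
Considering $f_1^n f_0 f_1^{-n}$, we obtain:

\begin{lemma} \label{th:normal}
For every nonempty open $O \subset \PML$, a noncentral normal subgroup of $\Gamma$
contains a pseudo-Anosov class with both fixed points in $O$. \qed
\end{lemma}

(b) Let $1 \leq \delta \leq G-1$. Choose disjoint simple closed curves
$\alpha_0,\dots,\alpha_\delta \subset M$ with connected complement. Let $V$ be the
compression body obtained from $[0,1] \times M$ by attaching two-handles on one side
along $\alpha_1,\dots,\alpha_\delta$. Define $V'$ in the same way from
$\alpha_0,\dots,\alpha_{\delta-1}$. Each of them is bounded by $M$ and a connected
surface of genus $G-\delta \geq 1$. Let $D$ and $D'$ be the sets of essential curves in
$M$ which bound discs in $V$ and $V'$, respectively.

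Each of these sets is contained in the set of meridians of a handlebody, so by Masur's
theorem \cite{masur} its closure in $\PML$ is nowhere dense. Apply Lemma
\ref{th:normal} to the complement of $\overline{D} \cup \overline{D'}$, and let
$f \in N$ be the resulting class. The Kobayashi--Hempel argument \cite{hempel} now
shows that the distance from $D$ to $f^n(D')$ in the curve complex tends to infinity.

Indeed, if it did not, there would be an $L$ and, for infinitely many $n$, curves
$c_0^n,\dots,c_L^n$ with $c_0^n \in f^n(D')$, $c_L^n \in D$ and consecutive ones
disjoint. Pass to a subsequence along which each $c_i^n$ converges to some
$\mu_i \in \PML$. Since $\overline{D'}$ avoids the repelling point of $f$, the limit
$\mu_0$ is the attracting point. Consecutive $\mu_i$ have intersection number zero, so
all of them are equal. This is impossible because $\mu_L \in \overline{D}$. Replacing
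$f$ by a power gives:

\begin{lemma} \label{th:distance}
A noncentral normal subgroup of $\Gamma$ contains an $f$ such that the distance from
$D$ to $f(D')$ exceeds $2G$. \qed
\end{lemma}

(c) Glue $V$ to $-V'$ along $M$ by $f$. The result $Q_f$ has a Heegaard splitting with
disc sets $D$ and $f(D')$. Identify its two boundary components by a fixed
orientation-reversing diffeomorphism. We get a closed manifold $Y_f$ which contains $M$
and a surface $R$ of genus $G-\delta$; the two are nonseparating and homologous.

For $f = e$, we can compress $M$ along $\alpha_1,\dots,\alpha_\delta$ in $V$ and along
$\alpha_0$ in $V'$. This yields a connected surface of genus $G-\delta-1$ in the class
$[M]$.

Now let $f$ be as in Lemma \ref{th:distance}. Since the splitting has distance at least
two, $Q_f$ is irreducible and has incompressible boundary \cite{casson-gordon}. Hence
$Y_f$ is irreducible and $R$ is incompressible. Scharlemann's extension of Hartshorn's
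theorem \cite[Theorem 3.1]{scharlemann} says that if $Q_f$ contains a connected,
properly embedded, incompressible surface $F$ which is not boundary-parallel, then the
distance is at most $2-\chi(F)$.

Let $S \subset Y_f$ be an incompressible surface without sphere components which
realizes the Thurston norm of $[R]$. In particular $-\chi(S) \leq -\chi(R) \leq 2G-2$.
Isotope $S$ to meet $R$ in as few circles as possible. These circles are essential in
both surfaces. So every piece $F$ of $S$ cut along $R$ is incompressible in $Q_f$ and
has $\chi(S) \leq \chi(F) \leq 0$. By the theorem just quoted, all the pieces are
boundary-parallel. If some of them had boundary, an outermost one could be pushed
across $R$, reducing the number of circles. Therefore $S$ consists of parallel copies
of $R$, and $-\chi(S) \geq -\chi(R)$. In summary:

\begin{lemma} \label{th:test}
The class $[M] \in H_2(Y_e)$ is represented by a connected surface of genus
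$G-\delta-1$. Every noncentral normal subgroup of $\Gamma$ contains an $f$ such that
$Y_f$ is irreducible and $[M] \in H_2(Y_f)$ is represented by a connected,
incompressible, norm-minimizing surface of genus $G-\delta$. \qed
\end{lemma}

\section{Monopole Floer homology\label{sec:floer}}

Let $\Lambda$ be the field of series $\sum_i c_i t^{r_i}$ with $c_i \in \Z/2$,
$r_i \in \R$ and $r_i \rightarrow \infty$. For a connected manifold $X$ put
\[
\A(X) = \Lambda[U] \otimes \textstyle\bigwedge^* \big(H_1(X;\Z)/\text{torsion}\big),
\]
where $U$ has degree two and $H_1$ has degree one. This is a commutative algebra. We
perturb the Seiberg--Witten equations by closed real two-forms $\o$, normalized so that
on a three-manifold, reducible solutions exist only if $c_1(\s) = [\o]$ in real
cohomology. A solution on a four-manifold is counted with weight
$t^{\int c \wedge \o}$, where $c$ is the Chern form of the connection on the
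determinant line.

Fix an integer $k$ and a real number $\lambda > 2k$. In the situation of the
introduction,
\[
k = d+1-G, \qquad \lambda = \textstyle\int_M \o, \qquad \delta = G-1-|k|.
\]
A \emph{marking} of a connected oriented manifold of dimension three or four consists
of an integral two-dimensional homology class $m$ and a closed two-form $\o$ with
$\int_m \o = \lambda$. On a marked manifold we use only the spin$^c$ structures with
$\langle c_1(\s),m \rangle = 2k$. Since $\lambda \neq 2k$, a closed marked
three-manifold $Y$ has no reducible solutions. Its Floer complex, summed over these
spin$^c$ structures, is finitely generated over $\Lambda$. We denote the homology by
$HM(Y)$ or $HM(Y,\o)$. It is an $\A(Y)$-module, and up to isomorphism it is unchanged
if one adds an exact form to $\o$. It splits canonically into $HM^{\tor}(Y)$ and a
summand on which $U$ is invertible.

We need the following standard properties. Non-exact perturbations are treated in
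\cite[Sections 29--31]{km-book}. For cobordisms with several ends, which cause no
difficulty in the absence of reducibles, see \cite[Section 24]{km-book},
\cite[Section 2.5]{km-excision} and \cite[part V]{klt}.

\begin{itemize}
\item[(F1)] Let $W$ be a connected marked cobordism with nonempty boundary. Suppose that
each boundary component is marked by the restriction of the form, and by a class which
maps to that of $W$. Then each $z \in \A(W)$ gives a linear map from the tensor product
of the groups of the incoming ends to that of the outgoing ends. We speak of the map of
$W$ with $z$ inserted. These maps obey the composition law under gluing. The cylinder
$[0,1] \times Y$ with $z$ inserted induces the action of $z$.

\item[(F2)] The cylinder with both ends incoming induces a perfect pairing
$\langle \cdot,\cdot \rangle : HM(Y) \otimes HM(-Y) \rightarrow \Lambda$.

\item[(F3)] If $X = X_1 \cup_Y X_2$ is closed, composing the maps of $X_1$ and $X_2$,
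with $z$ inserted, gives
\[
\sum_{\langle c_1(\s),m \rangle = 2k} SW_{X,\s}(z)\; t^{\,c_1(\s) \cdot [\o]}.
\]
If $b^+(X) = 1$, the invariants are those for a long neck along $Y$. Because
$\lambda > 2k$, this is the chamber reached by adding to $\o$ a large multiple of a
class which has positive square and is positive on $m$.
\end{itemize}

Let $S$ be a closed connected oriented surface of any genus $h \geq 0$, and $\sigma$ a
multiple of its area form with integral $\lambda$. Mark $S^1 \times S$ and
$D^2 \times S$ by $[S]$ and $\sigma$, and put $A = HM(S^1 \times S)$. The manifold
$D^2 \times S$ defines an element $\one \in A$ and a functional
$\eps : A \rightarrow \Lambda$. Let $\one^{\tor}$ be the component of $\one$ in the
torsion summand. Put $\delta_S = h-1-|k|$. Choose a symplectic basis $a_i,b_i$ of
$H_1(S)$, and for $I \subset \{1,\dots,h\}$ with $|I| \leq \delta_S$ let
\[
z_I = U^{\delta_S-|I|} \prod_{i \in I} a_ib_i \in \A(S).
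\]

\begin{lemma} \label{th:product}
{\rm (i)} We have $A = \A(S)\one$. If $v \in A$ satisfies $\eps(zv) = 0$ for all
$z \in \A(S)$, then $v = 0$.

{\rm (ii)} Every homogeneous $z \in \A(S)$ of degree $> 2\delta_S$ annihilates
$\one^{\tor}$. If $k \leq 0$ then $\one^{\tor} = \one$.

{\rm (iii)} The elements $z_I \one^{\tor}$ are nonzero, and are multiples of each other.
\end{lemma}

\begin{proof}
Put $r = k+h-1$. For the product metric, the solutions on $S^1 \times S$ are the
pullbacks of vortices of degree $r$ on $S$. If $r<0$ there are none; then $A = 0$ and
$\delta_S<0$, and there is nothing to prove. Otherwise they form a copy of
$\mathrm{Sym}^r(S)$, and
\begin{equation} \label{eq:rank}
\dim A \leq \sum_{j=0}^r \binom{2h}{j}(r-j+1) = \dim H^*(\mathrm{Sym}^r(S);\Z/2).
\end{equation}
The equality is Macdonald's \cite{macdonald}. The inequality is the Morse--Bott bound
used in \cite{munoz-wang}, and in the present generality it can be justified as
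follows. By the comparison theorems of \cite[Section 31]{km-book}, $\dim A$ is
independent of $\lambda \in (2k,\infty)$. For large $\lambda$, by \cite{lee-taubes},
$A$ is dual to the degree $r$ periodic Floer homology of a Hamiltonian diffeomorphism
of $S$. Take one close to the identity, with two elliptic and $2h$ hyperbolic fixed
points and no other orbits of period $\leq r$. The number of generators of its chain
complex is the sum in \eqref{eq:rank}.

Next we compute $\eps(z\one)$ from (F3). The relevant spin$^c$ structures on
$S^2 \times S$ are the twists of the canonical one by the line bundles $E_n$ which have
degree $n \in \Z$ on $S^2$ and degree $r$ on $S$. The moduli space for $E_n$ has
expected dimension $2r+2kn$ and weight $q^{n+1}$, where $q = t^{2\lambda}$. In our
chamber, solutions correspond to effective divisors in the class of $E_n$, so there are
none if $n<0$. In the opposite chamber they correspond to effective divisors in the
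class of $K \otimes E_n^{-1}$, where $K$ is the canonical bundle, so there are none if
$n \geq 0$. Thus for $n \geq 0$ the invariant is the wall-crossing term $w_n$. By
\cite{li-liu,okonek-teleman}, its value mod $2$ on a monomial $z$ in $U,a_i,b_i$ is
\[
w_n(z) =
\begin{cases}
(n+1)^{h-|I|} & \text{if $z = U^j \prod_{i \in I} a_ib_i$ and $\deg z = 2r+2kn$,} \\
0 & \text{otherwise,}
\end{cases}
\]
with $0^0 = 1$. We use this formula to define $w_n$ for all $n \in \Z$. Then
\begin{equation} \label{eq:ruled}
\eps(z\one) = \sum_{n \geq 0} w_n(z)\, q^{n+1}.
\end{equation}

The functional $w_0$ is integration over $\mathrm{Sym}^r(S)$, whose cohomology is
generated by the classes corresponding to $U,a_i,b_i$ \cite{macdonald}. Choose
homogeneous elements $u_i,u_i^* \in \A(S)$, with coefficients in $\Z/2$, which map to
Poincar\'e dual bases of that cohomology. Consider the matrix
$q^{-1}\eps(u_j^*u_i\one)$. If $k \neq 0$, its entries vanish unless
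$\deg u_i - \deg u_j$ is a nonnegative multiple of $2k$, and they agree with those of
the identity matrix when the degrees are equal. If $k = 0$ then $\lambda>0$, and the
matrix is the identity modulo positive powers of $t$. In both cases it is invertible.
By \eqref{eq:rank} the $u_i\one$ form a basis of $A$, and (i) follows.

We claim that
\begin{equation} \label{eq:claim}
\eps(z\one^{\tor}) = 0 \;\text{ if } \deg z > 2\delta_S, \qquad
\eps(z_I\one^{\tor}) \neq 0.
\end{equation}
Suppose first that $k \leq 0$, so that $r = \delta_S$. Then \eqref{eq:ruled} gives both
statements with $\one$ in place of $\one^{\tor}$. By (i) we get $U^{r+1}\one = 0$, so
$\one = \one^{\tor}$.

For $k>0$, write $\eps(z\one) = \eps_\infty(z) + \eps_0(z)$, where
\[
\eps_\infty(z) = \sum_{n \in \Z} w_n(z)\,q^{n+1}, \qquad
\eps_0(z) = \sum_{n<0} w_n(z)\,q^{n+1}.
\]
For a monomial $z$, each sum has at most one nonzero term. Since $(n+1)^{h-|I|}$ is a
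polynomial in $n$ of degree at most $h$, its $(h+1)$-st difference is zero. This means
that $\eps_\infty$ vanishes on the ideal generated by $(U^k-q)^{h+1}$. As for $\eps_0$,
we have $w_{-1} = 0$, because a nonzero value would require $|I| = h$ and
$\deg z = 2h-2$. For $n \leq -2$ one has $2r+2kn \leq 2\delta_S$, with equality only if
$n=-2$. Hence $\eps_0$ vanishes in degrees $>2\delta_S$, and $\eps_0(z_I) = q^{-1}$.

Choose $\pi \in \Lambda[U]$ which is congruent to $1$ modulo a high power of $U$, and
which is divisible by $(U^k-q)^{h+1}$ and by the characteristic polynomial of $U$ on the
invertible summand of $A$. Then $\one^{\tor} = \pi\one$, and
$\eps(z\one^{\tor}) = \eps_\infty(z\pi)+\eps_0(z\pi) = \eps_0(z)$. This proves
\eqref{eq:claim}.

Part (ii) follows from \eqref{eq:claim} and (i). So does (iii), since
$\eps(zz_I\one^{\tor})$ is the constant term of $z$ multiplied by
$\eps(z_I\one^{\tor})$.
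\end{proof}

Let $Y$ be a closed marked three-manifold in which $m$ is represented by an embedded
copy of $S$. After adding an exact form, we may assume that $\o$ is the pullback of
$\sigma$ near $S$. Remove a tubular neighbourhood of $\{1/2\} \times S$ from
$[0,1] \times Y$. The resulting cobordism defines a product
\[
\ast : A \otimes HM(Y) \longrightarrow HM(Y).
\]
Gluing $D^2 \times S$ back in, with $z \in \A(S)$ inserted, shows that
\begin{equation} \label{eq:action}
(z\one) \ast v = zv.
\end{equation}
We can write $\one^{\tor} = \pi\one$ for some $\pi \in \Lambda[U]$ with $\pi(0) = 1$,
and $\pi$ acts invertibly on $HM^{\tor}(Y)$. Hence any $z$ which annihilates
$\one^{\tor}$ also annihilates $HM^{\tor}(Y)$. Lemma \ref{th:product} therefore has the
following consequence.

\begin{lemma} \label{th:adjunction}
Suppose that $m$ is represented by a connected surface $S \subset Y$. Then homogeneous
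elements of $\A(S)$ of degree $>2\delta_S$ act as zero on $HM^{\tor}(Y)$; in particular,
this group vanishes if $\delta_S<0$. The actions of the $z_I$ on it agree up to nonzero
scalars. If $k \leq 0$, then $HM^{\tor}(Y) = HM(Y)$. \qed
\end{lemma}

In the opposite direction, we have:

\begin{lemma} \label{th:nonvanishing}
Let $Y$ be closed, connected, oriented and irreducible. Suppose that $m \neq 0$ is
represented by a connected, incompressible, norm-minimizing surface $R$ of genus
$|k|+1$. Then $HM^{\tor}(Y,\o) \neq 0$ for some $\o$ with $\int_m \o = \lambda$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.5]{gabai}, $R$ is a leaf of a taut foliation. This gives a symplectic
form on $[-1,1] \times Y$ which is positive on the leaves and has weakly convex boundary
\cite{eliashberg-thurston}. When $R$ is a torus the foliation need not be smooth, and
one uses \cite{bowden,kazez-roberts}. Capping off the boundary as in
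\cite{eliashberg,etnyre} yields a closed connected symplectic manifold
$X = X_1 \cup_Y X_2$ with $b^+(X)>1$, in which $R$ is a symplectic surface of square
zero. Thus $m \neq 0$ in $H_2(X;\R)$ and $\langle c_1(X),m \rangle = -2|k|$.

Let $\s_0$ be the canonical spin$^c$ structure or its conjugate, chosen so that
$\langle c_1(\s_0),m \rangle = 2k$. By Taubes' theorems \cite{taubes},
$SW_{X,\s_0}(1)$ is odd, and no other spin$^c$ structure with nonzero invariant has the
same real Chern class.

Let $\s \neq \s_0$ be one of the finitely many spin$^c$ structures with
$SW_{X,\s}(1) \neq 0$, and put $c = c_1(\s)-c_1(\s_0) \neq 0$. We claim that the function
$[\o] \mapsto c \cdot [\o]$ is not identically zero on the affine hyperplane
$\{\int_m \o = \lambda\}$ of $H^2(X;\R)$. If it were, then $\lambda = 0$ and $c$ would be
Poincar\'e dual to $\rho m$ for some real $\rho \neq 0$. But then $k \neq 0$, and
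$c_1(\s)^2 - c_1(\s_0)^2 = 4\rho k \neq 0$. This is impossible, since both moduli spaces
have dimension zero.

For generic $[\o]$ in the hyperplane, the term of $\s_0$ in (F3) therefore does not
cancel. Let $v \in HM(Y,\o)$ and $\ell : HM(Y,\o) \rightarrow \Lambda$ be the invariants
of $X_1$ and $X_2$. Then $\ell(v) \neq 0$. On the other hand $\ell(U^jv) = 0$ for all
large $j$, since only finitely many spin$^c$ structures on $X$ have nonzero invariants.
If $U$ were invertible on $HM(Y,\o)$, then $v$ would be a linear combination of such
$U^jv$. Hence $HM^{\tor}(Y,\o) \neq 0$.
\end{proof}

\section{Products and regluing}

From now on we take $S = M$ in the definitions of $\sigma$, $A$ and $z_I$, unless stated
otherwise. Call a \emph{slab} a connected oriented three-dimensional cobordism $Z$ from
$M$ to $M$, with a closed two-form which is the pullback of $\sigma$ on collars of both
ends. Identifying the two ends produces a marked three-manifold $\widehat{Z}$. Every
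marked three-manifold in which $m$ is represented by a nonseparating copy of $M$ arises
in this way, after adding an exact form. Slabs can be stacked, and each has a mirror
image $Z^*$, whose closure is $-\widehat{Z}$. If $\widehat{Z}_0 = Y$ and
$\widehat{Z} = T_g$, then the closures of $Z_0Z$ and $Z_0Z^*$ are $Y^g$ and
$Y^{g^{-1}}$, with forms which have integral $\lambda$ over $M$.

Let $B$ be a compact connected oriented surface containing disjoint, properly embedded,
cooriented arcs $\gamma$, each labelled by a slab $Z_\gamma$. Cut $B \times M$ along
each $\gamma \times M$ and insert $\gamma \times Z_\gamma$. The pullbacks of $\sigma$
and of the forms on the slabs fit together, so the result is a marked four-manifold
$W(B)$. A circle in $B$ transverse to the arcs corresponds to a three-manifold in
$W(B)$, obtained by stacking cyclically the slabs, or mirror images, which it meets. A
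circle which meets no arc corresponds to $S^1 \times M$. If the complement of the arcs
is connected, all the copies of $M$ over it are isotopic in $W(B)$. In that case, by
(F1), the map of $W(B)$ is $\A(M)$-linear in each variable.

Fix a slab $Z$ with closure $(T_g,\o)$. Take a pair of pants with an arc labelled $Z$
joining its two incoming boundary circles. This defines a product
\[
HM(T_g,\o) \otimes HM(-T_g,\o) \longrightarrow A, \qquad x \otimes y \longmapsto x \cdot y.
\]
Capping off the outgoing circle turns the four-manifold into $[0,1] \times T_g$. Hence
\begin{equation} \label{eq:duality}
\eps\big(z(x \cdot y)\big) = \langle zx,y \rangle \qquad \text{for all } z \in \A(M).
\end{equation}

\begin{lemma} \label{th:factor}
Let $(Y,\eta)$ be the closure of a slab $Z_0$, and $(Y',\eta')$ that of either $Z_0Z$ or
$Z_0Z^*$. For all $x$ and $y$, the endomorphism $v \mapsto (x \cdot y) \ast v$ of
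$HM(Y,\eta)$ is a composition of $\A(M)$-linear maps
\[
HM(Y,\eta) \longrightarrow HM(Y',\eta') \longrightarrow HM(Y,\eta).
\]
\end{lemma}

\begin{proof}
Start with an annulus containing a radial arc labelled $Z_0$. Away from that arc, remove
two discs and join the two new boundary circles by an arc labelled $Z$. Call the result
$B$. We regard the outer circle of the annulus as outgoing and the other three as
incoming. Evaluating the map of $W(B)$ on $x$ and $y$ at the two new circles leaves an
endomorphism of $HM(Y,\eta)$, which we compute in two ways.

First cut $B$ along a circle which encloses the two discs and the arc between them, and
which meets neither arc. The two pieces are those defining $x \cdot y$ and $\ast$. So
the endomorphism is $v \mapsto (x \cdot y) \ast v$.

Alternatively, cut $B$ along a core circle of the annulus which separates the two discs
and crosses each arc once. The corresponding three-manifold is the closure of $Z_0Z$ or
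of $Z_0Z^*$, according to which disc lies on the inner side; both choices are possible.
This gives the factorization. In each of the two pieces the complement of the arcs is
connected, so both maps are $\A(M)$-linear.
\end{proof}

\begin{proof}[Proof of Lemma \ref{th:regluing}]
Take $x \in HM^{\tor}(T_g,\o)$ with $U^\delta x \neq 0$. By (F2) there is a $y$ with
$\langle U^\delta x,y \rangle \neq 0$. By Lemma \ref{th:product}(i) we can write
$x \cdot y = z\one$ for some $z \in \A(M)$. A power of $U$ kills $x$, hence also
$x \cdot y$, and therefore $x \cdot y = z\one^{\tor}$. Let $c \in \Lambda$ be the constant
term of $z$. From \eqref{eq:duality} and Lemma \ref{th:product}(ii) we get
\[
0 \neq \langle U^\delta x,y \rangle = \eps(U^\delta z\one^{\tor})
= c\,\eps(U^\delta \one^{\tor}).
\]
So $c \neq 0$. The generators of $\A(M)$ act on $HM^{\tor}(Y,\eta)$ by commuting nilpotent
operators, which implies that $z$ acts invertibly there. By \eqref{eq:action} and Lemma
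\ref{th:factor}, this action factors through $HM(Y^f,\eta')$. The two maps commute with
$U$, so they preserve the torsion summands.
\end{proof}

For Dehn twists one can identify a particular product $x \cdot y$.

\begin{lemma} \label{th:twist}
Let $g = \tau_a$ be the Dehn twist along a nonseparating curve $a \subset M$. There are a
form $\o$ on $T_g$ with $\int_M \o = \lambda$, which is zero if $\lambda = 0$, and elements
$x,y$ such that $x \cdot y = [a]\one$.
\end{lemma}

\begin{proof}
Attach a two-handle to $D^2 \times M$ along a copy of $a$ in a boundary fibre. Choose the
framing, which differs by one from that of the fibre, so that the resulting manifold $E$
has boundary $T_g$. The class $[M]$ generates $H_2(E) \cong \Z$. So $E$ carries a closed
two-form with integral $\lambda$ over $M$, which we take to be zero if $\lambda = 0$. Let
$x$ and $y$ be the invariants of $E$ and $-E$. By \eqref{eq:duality},
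$\eps(z(x \cdot y))$ is the sum (F3) for the double $X$ of $E$.

This double is obtained from $S^2 \times M$ by surgery on the loop
$\{\text{point}\} \times a$. Since $[a]$ is primitive, the belt sphere of the surgery is
null-homologous. In that situation \cite[Proposition 2.2 and Remark 2.3]{ozsvath-szabo}
says that the spin$^c$ structures on the two manifolds correspond, and that
\[
SW_{X,\s}(z) = SW_{S^2 \times M,\s}(z[a])
\]
in corresponding chambers. Under $H^2(X;\R) \cong H^2(S^2 \times M;\R)$, the class of the
doubled form differs from $[\sigma]$ by a multiple of the Poincar\'e dual of $m$. This
multiplies all the weights in (F3) by the same power of $t$. After rescaling $x$ we thus
have $\eps(z(x \cdot y)) = \eps(z[a]\one)$ for all $z$. Now apply Lemma
\ref{th:product}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
The assumption on $d$ means that $1 \leq \delta \leq G-1$. If $g = e$ and $[\o]$ is pulled
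back from $M$, the Floer group is $A$, and $U^\delta \one^{\tor} \neq 0$ by Lemma
\ref{th:product}(iii). Conversely, assume that $U^\delta$ is nonzero on
$HM^{\tor}(T_g,\o)$.

Say that a pair $(Y,M)$, with $M$ nonseparating, is \emph{nontrivial} if
$HM^{\tor}(Y,\eta) \neq 0$ for some $\eta$ with $\int_M \eta = \lambda$. Consider the set
of those $f \in \Gamma$ such that $(Y^f,M)$ is nontrivial whenever $(Y,M)$ is. This set is
closed under products. It is closed under conjugation, since one can reparametrize the
embedding of $M$. By Lemma \ref{th:regluing} it contains $g$ and $g^{-1}$. Hence it
contains the normal closure $N$ of $g$.

Suppose that $g$ is not central, and choose $f \in N$ as in Lemma \ref{th:test}. Since
$G-\delta = |k|+1$, Lemma \ref{th:nonvanishing} shows that $(Y_f,M)$ is nontrivial. The
manifold $Y_e$ is obtained from $Y_f$ by regluing with an element of $N$, so $(Y_e,M)$ is
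nontrivial too. But in $Y_e$ the class $[M]$ is represented by a connected surface $S$ of
genus $|k|$, for which $\delta_S = -1$. This contradicts Lemma \ref{th:adjunction}.

If $g$ is central and different from $e$, then $G = 2$, $\delta = 1$, and $g$ acts as $-1$
on $H_1(M)$. The image of $H_1(M)$ in $H_1(T_g)$ is then torsion, so it acts trivially on
Floer homology. By Lemma \ref{th:adjunction}, $U$ acts on $HM^{\tor}(T_g,\o)$ as a multiple
of $a_1b_1$, hence as zero. This is again a contradiction, and we conclude that $g = e$.

Finally, suppose that $[\o]$ is not pulled back from $M$. Then there is an oriented simple
closed curve $a$ such that $\o$ has positive integral over the torus $F = S^1 \times a$.
Consider the summand of $HM^{\tor}(S^1 \times M,\o)$ belonging to one spin$^c$ structure
$\s$. We apply Lemma \ref{th:adjunction} to it with a different marking class, and with
the corresponding values of $k$ and $\lambda$.

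If $\langle c_1(\s),[F] \rangle = 0$, use the class $[F]$. Since $\delta_F = 0$, the map
$U$ vanishes on the summand. If $\langle c_1(\s),[F] \rangle \neq 0$, use
$\pm([M]+j[F])$ with $j$ large. This class is represented by the graph $S$ of a map
$M \rightarrow S^1$, which has genus $G$. The class $[\o]-c_1(\s)$ is nonzero on $[M]$,
hence on $[M]+j[F]$ for all but at most one $j$, and we choose the sign which makes it
positive. As $j$ grows, so does $|\langle c_1(\s),[S] \rangle|$. Eventually $\delta_S<0$,
and the summand is zero. Thus $U$ vanishes on all of $HM^{\tor}(S^1 \times M,\o)$, contrary
to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
Represent $a_1,b_1 \in H_1(M)$ by simple closed curves $a,b$. The Torelli group contains
pseudo-Anosov classes, by Lemma \ref{th:normal}. After applying a high power of one of
them to $b$, we may assume that $a$ and $b$ fill $M$. Then $g = \tau_a\tau_b^{-1}$ is
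pseudo-Anosov \cite{penner}.

By \eqref{eq:action} and Lemmas \ref{th:factor} and \ref{th:twist}, the action of $a_1$ on
$A$ factors through a Floer group of $T_{\tau_a}$. For the same reason, the action of
$b_1$ on that group factors through $HM(T_g,\o)$ for some $\o$ with integral $\lambda$
over $M$. All the forms involved are zero if $\lambda = 0$. Altogether we obtain
$\A(M)$-linear maps
\[
A \longrightarrow HM_d(g,\o) \longrightarrow A
\]
whose composition is the action of $a_1b_1$. Let $v \in HM_d^{\tor}(g,\o)$ be the image of
$\one^{\tor}$ under the first map. The second one takes $U^{\delta-1}v$ to
$z_{\{1\}}\one^{\tor}$ and, if $\delta \geq 2$, it takes $U^{\delta-2}a_2b_2v$ to
$z_{\{1,2\}}\one^{\tor}$. Both are nonzero by Lemma \ref{th:product}(iii).
\end{proof}

\end{document}
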